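\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathtools}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Re{\mathop{\mathrm{Re}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
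\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}

\title{Stable hexagonal spot and gap patterns far from onset\\ in a dryland ecosystem model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a two-component dryland ecosystem model has large amplitude hexagonal patterns of spots, and of gaps, which are spectrally and nonlinearly stable on the entire plane. They exist on rainfall intervals which do not shrink in the singular limit. The results hold for a general class of singularly perturbed reaction diffusion systems with bistable fast kinetics, and require no variational structure. For every Bravais lattice we construct patterns of small area fraction and compute the two critical branches of their Bloch spectrum, with error bounds that remain effective in the long wave limit. These branches are given by the phonon spectrum of a screened Coulomb crystal. As a consequence, hexagonal patterns are stable up to an explicit critical spot radius, whereas square and rectangular patterns are unstable.
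\end{abstract}

\section{Introduction}
Aerial images of flat drylands often show a nearly hexagonal array, either of vegetation spots on bare soil or of bare gaps in grassland~\cite{Getzin}. Reaction diffusion models reproduce these states, and predict that gaps give way to labyrinths and then to spots as rainfall decreases~\cite{GRS,vH}. The view that patterning allows an ecosystem to evade collapse~\cite{Riet} rests on the stability of such patterns for a band of wavelengths, far from the Turing point. For doubly periodic patterns, the evidence for this stability has been numerical or formal.

Our main example is the modified Klausmeier model~\cite{BCD,Klaus}
\begin{align}\label{eq:model}
\begin{split}
U_t&=\Delta U+a-U-UV^2\\
V_t&=\delta^2\Delta V-mV+UV^2(1-bV)
\end{split}
\end{align}
on $\mathbb{R}^2$, for water $U$ and vegetation $V$, with rainfall $a$, parameters $b,m>0$, and $0<\delta\ll1$. Its planar fronts are transversely unstable~\cite{CDLOR}. Byrnes, Carter, Doelman and Liu~\cite{BCDL} constructed single spots and gaps of radius $\Oh(1)$, and found by formal asymptotics that these are unstable too. Their simulations instead show small spots and gaps, and periodic arrays of them. They left open the existence and the stability of such arrays, as well as the extension of their theory to general two-component systems. Here we prove that stable arrays exist, both in~\eqref{eq:model} and in a general class of systems.

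We first fix the notions of stability. Let $\Lambda\subset\mathbb{R}^2$ be a lattice with cells of unit area, let $\Lambda^*=\{q:q\cdot\Lambda\subset2\pi\mathbb{Z}\}$, and let $\BZ$ be the Brillouin zone, that is, the closed Voronoi cell of $0$ in $\Lambda^*$. Let $W=(U,V)$ be a stationary solution with period lattice $L\Lambda$. For $k\in\BZ$, we write $\Sigma(k)$ for the set of eigenvalues of the linearization about $W$ on functions satisfying $w(x+Lp)=e^{ik\cdot p}w(x)$, $p\in\Lambda$. The union of these sets is the spectrum on $L^2(\mathbb{R}^2)$. We call $W$ \emph{diffusively stable} if
\begin{itemize}
\item $\Re\Sigma(k)\leq-c|k|^2$ for some $c>0$ and all $k\in\BZ$, and
\item $\Sigma(0)$ meets the imaginary axis only in the translation eigenvalue $0$, of algebraic multiplicity two.
\end{itemize}
We call $W$ \emph{nonlinearly stable} if every solution $w$ for which $w(0)-W$ is small enough in $(L^1\cap H^2)(\mathbb{R}^2)$ is global and satisfies
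\begin{align}\label{eq:decay}
\|w(t)-W\|_{L^\infty}\leq C(1+t)^{-1}\|w(0)-W\|_{L^1\cap H^2}.
\end{align}

\begin{Theorem}\label{thm:dryland}(Stable hexagonal vegetation patterns)
Fix $b,m>0$ and $0<r_1<r_2<(9b^2/\sqrt m)^{1/3}$. There exists $\alpha>0$ with the following property. Suppose that
\begin{align*}
\frac{9bm}{2}<a<\frac{9bm}{2}+\alpha\quad\text{(spots)}\qquad\text{or}\qquad\frac{9bm}{2}+\frac{2m}{b}-\alpha<a<\frac{9bm}{2}+\frac{2m}{b}\quad\text{(gaps)}.
\end{align*}
Then for all sufficiently small $\delta>0$ and every $r\in[r_1,r_2]$, the system~\eqref{eq:model} has a positive stationary solution, periodic with respect to a hexagonal lattice, with one nearly circular spot (respectively gap) of radius $r\delta^{1/3}$ per cell. Across its boundary, $V$ passes between values near $2/(3b)$ and near $0$ in a layer of width $\Oh(\delta)$. This solution is diffusively stable and nonlinearly stable.
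\end{Theorem}

Theorem~\ref{thm:dryland} follows from results on the general system
\begin{align}\label{eq:general}
U_t=\Delta U+a+f(U,V),\qquad V_t=\delta^2\Delta V+g(U,V),
\end{align}
where $f,g$ are smooth and satisfy the following hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item For some $u_*$, the function $g(u_*,\cdot)$ has zeros $\vin\neq\vout$ at which $g_v<0$, and $\cV_*''+g(u_*,\cV_*)=0$ has a monotone solution with $\cV_*(-\infty)=\vin$ and $\cV_*(\infty)=\vout$.
\item The numbers $I:=\int_{\vout}^{\vin}g_u(u_*,v)\dd v$ and $J:=f(u_*,\vout)-f(u_*,\vin)$ satisfy $IJ>0$.
\item We have $f_u^\circ<0$ and $f_u^\circ g_v^\circ-f_v^\circ g_u^\circ>0$, where ${}^\circ$ denotes evaluation at $(u_*,\vout)$.
\end{enumerate}
Hypothesis (H2) says that the slow component opposes the expansion of either phase, and (H3) makes the background state stable. Spots and gaps correspond to the two ways of labelling $\vin$ and $\vout$. We set
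\begin{align*}
N:=\int_{\mathbb{R}}(\cV_*')^2\dd s,\qquad\kappa:=\frac{IJ}{N}>0,\qquad\mu^2:=-f_u^\circ+\frac{f_v^\circ g_u^\circ}{g_v^\circ}>0,\qquad a_*:=-f(u_*,\vout).
\end{align*}
To spots of radius $R$ placed on the lattice $L\Lambda$ we associate the numbers
\begin{align*}
\eps:=\frac RL,\qquad\Gamma:=\frac{\kappa R^3}{\delta}.
\end{align*}
Fix $\Lambda$, an arbitrary $L_1>0$, and a compact set $\mathcal K\subset(0,\infty)\setminus\{2\ell(\ell+1):\ell=2,3,\dots\}$. We call $(\delta,R,L)$ \emph{admissible} if
\begin{align*}
\Gamma\in\mathcal K,\qquad 0<L\leq L_1,\qquad 0<\eps\leq\eps_0.
\end{align*}
The small number $\eps_0$ and the constants in Theorems~\ref{thm:existence}--\ref{thm:spectrum} depend only on $f,g,\Lambda,L_1,\mathcal K$. Thus all spacings are allowed, from a large multiple of $\delta^{1/3}$ up to $L_1$.

\begin{Theorem}\label{thm:existence}(Existence of lattice patterns)
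Assume (H1)--(H3). For every admissible $(\delta,R,L)$ there is a value
\begin{align}\label{eq:a}
a=a_*+J\Big(\pi\eps^2+\frac{\mu^2R^2}{2}\log\frac1\eps\Big)+\Oh(\eps^3+R^2)
\end{align}
for which~\eqref{eq:general} has a smooth, even, $L\Lambda$-periodic stationary solution with
\begin{align*}
U=u_*+\Oh(R^2|\log\eps|),\qquad V=\cV_*\big(\mathrm{dist}/\delta+\Oh(1)\big)+\Oh(R^2|\log\eps|).
\end{align*}
Here $\mathrm{dist}$ is the signed distance to the boundary of $L\Lambda+R\Omega$, negative inside, and $\Omega$ is a domain of perimeter $2\pi$ which is $\Oh(\eps)$-close to the unit disc.

The value of $a$ can also be prescribed. There is $\alpha_0>0$ such that, if $0<(a-a_*)/J<\alpha_0$, $\delta\leq\delta_0(a)$ and $\Gamma\in\mathcal K$, then such a solution exists for some admissible $L$.
\end{Theorem}

The critical spectrum of these patterns is described by the real symmetric $2\times2$ matrix
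\begin{align}\label{eq:D}
\cD_\nu(k):=\frac1{2\pi}\sum_{p\in\Lambda\setminus\{0\}}(1-\cos k\cdot p)\,\nabla^2\big[K_0(\nu|\cdot|)\big](p),\qquad\nu>0,
\end{align}
where $K_0$ is the modified Bessel function. This is the dynamical matrix of a crystal of particles with screened Coulomb repulsion.

\begin{Theorem}\label{thm:spectrum}(Bloch spectrum)
There is $c>0$ such that the following hold for the patterns constructed in Theorem~\ref{thm:existence} and all $k\in\BZ$.
\begin{enumerate}[(i)]
\item Counted with multiplicity, $\Sigma(k)$ has exactly two elements in the disc $|\lambda|\leq c\delta^2/R^2$. They satisfy
\begin{align}\label{eq:dispersion}
\lambda_\pm(k)=-\frac{\pi\Gamma\delta^2}{L^2}\left(d_\pm(k)+\Oh\bigg(\frac{|d_\pm(k)|+|k|^2}{|\log\eps|^{1/2}}\bigg)\right),
\end{align}
where $d_-(k)\leq d_+(k)$ are the eigenvalues of $\cD_{\hat\nu}(k)$, with $\hat\nu^2:=\mu^2L^2+2\pi/|\log\eps|$.
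\item If $\Gamma<12$, all other elements of $\Sigma(k)$ satisfy $\Re\lambda\leq-c\delta^2/R^2$. If $\Gamma>12$, at least one satisfies $\Re\lambda\geq c\delta^2/R^2$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:selection}(Stability of hexagons)
If $\Lambda$ is hexagonal and $\Gamma<12$, the patterns constructed in Theorem~\ref{thm:existence} are diffusively stable and nonlinearly stable. If $\Lambda$ is square or rectangular, or if $\Gamma>12$, they have spectrum in the open right half plane.
\end{Theorem}

\begin{Remark}
The length scale $\delta^{1/3}$ and the shape instabilities of a single spot have long been known from formal and sharp interface analyses~\cite{MO,NS,OMK,Tan}; see~\cite{SS} for radial layers in a ball. For variational problems, stable fine patterns and droplet configurations on a bounded domain or a period cell were studied in~\cite{CO,Osh,RW}, and finite collections of spikes are treated in~\cite{WW}. These results do not control the long wave perturbations of an infinite array. The works closest to ours are that of Muratov~\cite{Mur}, who computed the Bloch stability of hexagonal droplet patterns numerically in a variational sharp interface model, and that of Iron, Rumsey, Ward and Wei~\cite{IRWW}, who studied the amplitude instabilities of spike lattices by matched asymptotics. For hexagons near onset see~\cite{DSSS}, and for computer-assisted results on the Swift--Hohenberg equation see~\cite{vdBB,Blanco}. We know of no earlier proof that a large amplitude doubly periodic pattern in a singularly perturbed reaction diffusion system is stable on $\mathbb{R}^2$.
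\end{Remark}

\begin{Remark}
The new content lies in Theorems~\ref{thm:existence} and~\ref{thm:spectrum}. The two further ingredients of Theorem~\ref{thm:selection} are known in essence, and we give short proofs of the versions we need. The positivity of $\cD_\nu$ for the hexagonal lattice is a second variation form of the local optimality theorem of Lebl\'e~\cite{Leble}; global optimality has recently been announced in~\cite{OpenAI}. The passage from spectral to nonlinear stability goes back to Schneider~\cite{Sch}. For doubly periodic waves it is due to Melinand and Rodrigues~\cite{MR}, who work with scalar diffusion and take spectral stability as a hypothesis.
\end{Remark}

The main difficulty is the size of the critical eigenvalues. They are smaller than the shape eigenvalues by a factor of about $\eps^2|k|^2$, and so lie far below the error of the sharp interface approximation. We overcome this with a gauge transformation which moves all dependence on $k$ away from the spot. An exact identity then expresses the difference between the reduced problems at $k$ and at $0$ through the far field of the translation modes, and the reduced problem at $k=0$ vanishes by translation invariance.

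The paper is organized as follows. In~\S\ref{sec:prelim} we treat planar fronts and lattices of point sources. The patterns are constructed in~\S\ref{sec:existence}, their stability is analyzed in~\S\ref{sec:stability}, and~\S\ref{sec:discussion} discusses the scope of the results. We write $A\lesssim B$ for $A\leq CB$, $B_r$ for the disc of radius $r$ about $0$, $e_\theta=(\cos\theta,\sin\theta)$, $\oint=\int_0^{2\pi}\mathrm d\theta$ and $\langle s\rangle=1+|s|$. An unlabelled norm is an $L^2$ norm.

\section{Planar fronts and lattices of point sources}\label{sec:prelim}
Seen from nearby, the boundary of a spot is a planar front. Seen from its neighbors, the spot is a point source. We consider these two simpler objects first.

\subsection{Traveling fronts}
By (H1) and Sturm--Liouville theory, $0$ is a simple, isolated eigenvalue at the top of the spectrum of $\partial_s^2+g_v(u_*,\cV_*)$, with eigenfunction $\cV_*'$. Hence
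\begin{align}\label{eq:gap}
\int_{\mathbb{R}}\big(|\psi'|^2-g_v(u_*,\cV_*)|\psi|^2\big)\dd s+\Big|\int_{\mathbb{R}}\psi\cV_*'\dd s\Big|^2\geq c\|\psi\|^2.
\end{align}
The implicit function theorem gives a smooth family of fronts $\cV(s,u)$ with speeds $\mathsf c(u)$, for $u$ near $u_*$, such that
\begin{align}\label{eq:front}
\cV_{ss}+\mathsf c(u)\cV_s+g(u,\cV)=0,\qquad\cV(\cdot,u_*)=\cV_*,\qquad\mathsf c(u_*)=0,\qquad\mathsf c'(u_*)=I/N.
\end{align}
The last identity follows on multiplying by $\cV_s$ and integrating. As $s\to\mp\infty$, the fronts converge exponentially, with all derivatives, to zeros $\vin(u)$ and $\vout(u)$ of $g(u,\cdot)$. Note that $f(u,\vout(u))$ has derivative $-\mu^2$ at $u_*$.

\subsection{Bloch Green's functions}
Fix $\nu_1>\mu L_1+1$ and $r_0>0$ with $4r_0<\min_{p\neq0}|p|$. Let $\chi\in C_c^\infty(B_{2r_0})$ be radial and equal to $1$ on $B_{r_0}$. For $k\in\BZ$ and $0\leq\nu\leq\nu_1$, set
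\begin{align*}
G_k(x):=\sum_{q\in\Lambda^*\setminus\{0\}}\frac{e^{i(k+q)\cdot x}}{|k+q|^2+\nu^2}.
\end{align*}
This is the quasiperiodic Green's function of $\nu^2-\Delta$ with its lowest mode removed. On $\BZ$ we have $|k+q|\geq|q|/2$.

\begin{Lemma}\label{lem:green}
On $B_{r_0}$ we have $G_k(x)=-\frac1{2\pi}I_0(\nu|x|)\log|x|+G_k^{\mathrm r}(x)$, where $G_k^{\mathrm r}(x)$ is smooth in $(x,k,\nu^2)$ and $G^{\mathrm r}_{-k}(-x)=G^{\mathrm r}_k(x)$. For $\nu>0$,
\begin{align}\label{eq:Dsplit}
\cD_\nu(k)=\cD_\nu^{\mathrm r}(k)+\frac{kk^T}{|k|^2+\nu^2},\qquad\cD^{\mathrm r}_\nu(k):=\nabla^2G_0^{\mathrm r}(0)-\nabla^2G_k^{\mathrm r}(0),
\end{align}
and $|\cD^{\mathrm r}_\nu(k)|+|\partial_{\nu^2}\cD^{\mathrm r}_\nu(k)|\lesssim|k|^2$.
\end{Lemma}
\begin{proof}
The function $F=-\frac1{2\pi}\chi I_0(\nu|x|)\log|x|$ satisfies $(\nu^2-\Delta)F=\delta_0+F_1$, where $\delta_0$ is the Dirac mass and $F_1\in C_c^\infty$ depends smoothly on $\nu^2$. The coefficient of $e^{i(k+q)\cdot x}$ in $G_k-\sum_pe^{ik\cdot p}F(\cdot-p)$ is therefore $-\hat F_1(k+q)/(|k+q|^2+\nu^2)$ for $q\neq0$, and $-\hat F(k)$ for $q=0$. These coefficients and their parameter derivatives decay rapidly, which proves smoothness. The symmetry is clear from the definition. Next,
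\begin{align*}
G_k(x)+\frac{e^{ik\cdot x}}{|k|^2+\nu^2}=\frac1{2\pi}\sum_{p\in\Lambda}e^{ik\cdot p}K_0(\nu|x-p|).
\end{align*}
Subtracting this from the same identity at $k=0$ and taking the Hessian at $x=0$ gives~\eqref{eq:Dsplit}. Finally, $\cD_\nu^{\mathrm r}$ is smooth, even in $k$, and zero at $k=0$.
\end{proof}

\subsection{(In)stability of point lattices}
\begin{Proposition}\label{prop:phonon}
The following hold, with $c>0$ independent of $\nu\in(0,\nu_1]$.
\begin{enumerate}[(i)]
\item If $\Lambda$ is hexagonal, then $\cD_\nu(k)\geq c|k|^2\,\mathrm{Id}$ for all $k\in\BZ$.
\item If $\Lambda=l\mathbb{Z}\times l^{-1}\mathbb{Z}$ and $k=(\pi/l,0)$, then $\cD_\nu(k)$ has an eigenvalue below $-c$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\mathsf h_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Since $\frac1{2\pi}K_0(\nu|x|)=\int_0^\infty e^{-\nu^2t}\mathsf h_t(x)\dd t$, we have, for a unit vector $e$,
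\begin{align*}
e^T\cD_\nu(k)e=\int_0^\infty e^{-\nu^2t}F(t)\dd t,\qquad F(t):=\sum_p(1-\cos k\cdot p)\Big(\frac{(p\cdot e)^2}{4t^2}-\frac1{2t}\Big)\mathsf h_t(p).
\end{align*}
For (ii), take $e=(0,1)$. Then $F(t)$ is a positive multiple of $\sum_{y\in l^{-1}\mathbb{Z}}\partial_y^2e^{-y^2/4t}$, which is negative by Poisson summation. Thus $e^T\cD_\nu e\leq e^T\cD_{\nu_1}e<0$.

For (i), we may rescale so that the shortest lattice vectors have length $1$. The cell area is then $\sqrt3/2$, we have $|k|\leq4\pi/3$, and the numbers $|q|^2$ are integer multiples of $16\pi^2/3$.

We first consider $t\leq1/8$. Split $\Lambda\setminus\{0\}$ into regular hexagons $\{\pm p_1,\pm p_2,\pm p_3\}$ with $p_1+p_2+p_3=0$, and put $w_i=1-\cos k\cdot p_i$. The numbers $\sqrt{w_i}=\sqrt2|\sin(k\cdot p_i/2)|$ satisfy the triangle inequalities, so Heron's formula gives $4\sum_{i<j}w_iw_j\geq(\sum w_i)^2$. The matrix $\sum w_ip_ip_i^T/|p_i|^2$ has trace $\sum w_i$ and determinant $\frac34\sum_{i<j}w_iw_j\geq\frac3{16}(\sum w_i)^2$. Its eigenvalues are therefore at least $\frac14\sum w_i$. (This is the $2$-design inequality of~\cite{Leble}.) Hence
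\begin{align*}
F(t)\geq\sum_p(1-\cos k\cdot p)\Big(\frac{|p|^2}{16t^2}-\frac1{2t}\Big)\mathsf h_t(p),
\end{align*}
and all terms are nonnegative for $t\leq1/8$. We keep those with $|p|=1$, and use $1-\cos z\geq z^2/12$ for $|z|\leq4\pi/3$ and $\sum_{|p|=1}(k\cdot p)^2=3|k|^2$. The substitution $y=1/(4t)$ gives
\begin{align*}
\int_0^{1/8}e^{-\nu^2t}F(t)\dd t\geq e^{-\nu^2/8}\frac{|k|^2}{16\pi}\int_2^\infty(y-2)e^{-y}\dd y=\frac{e^{-2}}{16\pi}e^{-\nu^2/8}|k|^2\geq0.0026\,e^{-\nu^2/8}|k|^2.
\end{align*}

For $t\geq1/8$ we use Poisson summation,
\begin{align*}
F(t)=\frac2{\sqrt3}\sum_q\Big[((q+k)\cdot e)^2e^{-t|q+k|^2}-(q\cdot e)^2e^{-t|q|^2}\Big].
\end{align*}
The term $q=0$ is nonnegative. By the arithmetic-geometric mean inequality, the average of the terms $\pm q$ is at least
\begin{align*}
e^{-t|q|^2}\Big[\big((q\cdot e)^2-(k\cdot e)^2\big)e^{-t|k|^2}-(q\cdot e)^2\Big]\geq-|k|^2\big(1+t(q\cdot e)^2\big)e^{-t|q|^2}.
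\end{align*}
The average of $(q\cdot e)^2$ over a hexagon is $|q|^2/2$, and so
\begin{align*}
\int_{1/8}^\infty e^{-\nu^2t}F(t)\dd t\geq-\frac2{\sqrt3}e^{-\nu^2/8}|k|^2\sum_{q\neq0}\Big(\frac3{2|q|^2}+\frac1{16}\Big)e^{-|q|^2/8}.
\end{align*}
The factor in parentheses is less than $0.1$. At most $6n$ vectors satisfy $|q|^2=16\pi^2n/3$, so $\sum_{q\neq0}e^{-|q|^2/8}\leq6\sum_{n\geq1}ne^{-6.5n}<0.01$. The last integral is thus at least $-0.0012\,e^{-\nu^2/8}|k|^2$, which proves (i).
\end{proof}

\section{Existence of periodic spot and gap patterns}\label{sec:existence}
We measure space in units of $L$ and work on the torus $\T=\mathbb{R}^2/\Lambda$, where $|x|$ denotes the distance to $0$. Then~\eqref{eq:general} becomes
\begin{align}\label{eq:scaled}
L^2u_t=\Delta u+L^2(a+f(u,v)),\qquad v_t=\omega^2\Delta v+g(u,v),
\end{align}
where, here and below,
\begin{align*}
\eta:=\delta/R,\qquad\omega:=\delta/L=\eps\eta,\qquad\nu:=\mu L,\qquad\tau:=\log(1/\eps).
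\end{align*}
The spot has radius $\eps$ and its interface has width $\omega$. The definition of $\Gamma$ reads
\begin{align}\label{eq:relation}
JL^2\eps^2=\frac NI\Gamma\eta,\qquad\text{so that}\qquad\eta\asymp L^2\eps^2\lesssim\eps^2.
\end{align}
No lower bound for $\eta$ in terms of $\eps$ is assumed. The deviation of the spot from a disc can therefore be much larger than the width of its interface. For this reason we first determine the shape of the spot, and then insert a front along its boundary by a reduction in the spirit of~\cite{dPKW}.

\subsection{The singular interface}
Let $Sy(\theta):=-\frac1{2\pi}\int_0^{2\pi}\log|e_\theta-e_{\theta'}|\,y(\theta')\dd\theta'$, so that $S1=0$ and $Se^{i\ell\theta}=e^{i\ell\theta}/(2|\ell|)$. Define
\begin{align}\label{eq:sigma}
\cJ:=-\partial_\theta^2-1-\frac\Gamma2+\Gamma S,\qquad\sigma_\ell:=(\ell-1)\Big(\frac\Gamma{2\ell}-\ell-1\Big),\quad\ell\geq1.
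\end{align}
Then $\cJ1=-1-\Gamma/2$ and $\cJ e^{\pm i\ell\theta}=-\sigma_\ell e^{\pm i\ell\theta}$. For $\Gamma\in\mathcal K$, the operator $\cJ$ is injective on $\pi$-periodic functions. By the Fredholm alternative it is uniformly invertible on them, from $C^{n+2}$ to $C^n$ and from $W^{2,\infty}$ to $L^\infty$.

By Lemma~\ref{lem:green}, for $|X|\leq4$,
\begin{align}\label{eq:K}
K(X):=G_0(\eps X)-\frac\tau{2\pi}-G_0^{\mathrm r}(0)=\Big(-\frac1{2\pi}+\beta_1(X)\Big)\log|X|+\beta_2(X),
\end{align}
where $\beta_1,\beta_2$ are smooth, even, and $\Oh(\eps^2\tau)$ in each $C^n$.

\begin{Lemma}\label{lem:shape}
There is a domain $\Omega=-\Omega$, depending continuously on the parameters, whose boundary has length $2\pi$ and an arclength parameterization $\gamma$ with $\|\gamma-e_\theta\|_{C^6}\lesssim\eps$, and whose curvature $H$ satisfies
\begin{align}\label{eq:shape}
H(\theta)+\Gamma\int_\Omega K(\gamma(\theta)-X)\dd X=\mathrm{const}.
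\end{align}
\end{Lemma}
\begin{proof}
Consider the curves $\gamma_y(\theta)=(1+y(\theta))e_\theta$, with $y\in C^8$ small and $\pi$-periodic. With $z=\gamma_y(\theta+t)-\gamma_y(\theta)$, the integral in~\eqref{eq:shape} equals
\begin{align*}
\int_{-\pi}^\pi\int_0^1K(rz)\,r\dd r\;z\wedge\gamma_y'(\theta+t)\dd t,\qquad\text{and}\qquad\log|z|=\log|t|+\log\Big|\int_0^1\gamma_y'(\theta+rt)\dd r\Big|.
\end{align*}
Hence the left side of~\eqref{eq:shape} is a smooth map $C^8\to C^6$ near $y=0$, and $\beta_1,\beta_2$ contribute $\Oh(\eps)$ to this map and its derivative. When $\beta_1=\beta_2=0$, the unit circle is a solution. The linearization there is $\cJ$, since the logarithmic potential of the unit disc has normal derivative $-1/2$. We treat the constant as an unknown $H_0$ and append the length constraint. The resulting linearization $(y,H_0)\mapsto(\cJ y-H_0,\oint y)$ is invertible. The implicit function theorem gives $y=\Oh(\eps)$, and we reparameterize by arclength.
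\end{proof}

\subsection{The fast transition layer}
Let $n(\theta)$ be the outer normal of $\Omega$. In the tube $\mathcal T:=\{|s|\leq1/(2\eta)\}\subset B_{1.6\eps}$ we use the coordinates $x=\eps(\gamma(\theta)+\eta sn(\theta))$. With $j:=1+\eta sH(\theta)$,
\begin{align}\label{eq:fermi}
\mathrm dx=\eps\omega j\dd s\dd\theta,\qquad\omega^2\Delta=j^{-1}\partial_s(j\partial_s)+\eta^2j^{-1}\partial_\theta(j^{-1}\partial_\theta).
\end{align}
We cut off the tails of $\cV(\cdot,u)$ in $|s|\geq1/(8\eta)$, so that it equals its limits for $|s|\geq1/(4\eta)$. The resulting errors are $\Oh(e^{-c/\eta})$ and are absorbed in all remainders below. Expressions such as $\cV(s-h,u)$ are extended to $\T$ by $\vin(u)$ inside the tube's inner boundary and by $\vout(u)$ outside its outer boundary.

Let $h(\theta)$ be a $\pi$-periodic shift with $\|h\|_{W^{2,\infty}}\leq M$. In this section, constants may depend on $M$ only when this is indicated, and $\eps$ is small depending on $M$. Define $\bar u(\theta)$ by $\mathsf c(\bar u(\theta))=\eta H(\theta)$, and set
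\begin{align*}
Z:=\varsigma(\theta)\cV_s(s-h(\theta),\bar u(\theta)),\qquad\Pi\psi(\theta):=\int\psi Zj\dd s,\qquad\|\psi\|_\omega^2:=\|\psi\|^2+\omega^2\|\nabla\psi\|^2.
\end{align*}
The factor $\varsigma$, which is $1+\Oh_M(\eta)$ in $W^{2,\infty}$, is chosen so that $\Pi Z\equiv N$. The function $Z$ is supported in $\mathcal T$, and its $(s,\theta)$-derivatives of order at most two are $\Oh_M(e^{-c|s|})$.

\begin{Lemma}\label{lem:layer}
Let $\mathsf w$ be real with $\|\mathsf w-g_v(u_*,\cV_*(s-h))\|_{L^\infty(\T)}\leq\eps$, and let $A=\omega^2\Delta+\mathsf w$. Then
\begin{align}\label{eq:coercive}
\int_\T\big(\omega^2|\nabla\psi|^2-\mathsf w|\psi|^2\big)+\eps\omega\oint|\Pi\psi|^2\geq c\|\psi\|_\omega^2.
\end{align}
For $F\in L^\infty(\T)$, the unique solution of $-A\psi+Z\Pi\psi=F$ satisfies $|\psi|+\omega|\nabla\psi|\leq C_M\|F\|_{L^\infty}$.
\end{Lemma}
\begin{proof}
Take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|s|\leq\eta^{-1/2}$ and $\chi_1$ supported in $|s|\leq2\eta^{-1/2}$. The localization error is $\Oh(\eta)\|\psi\|^2$. On the support of $\chi_2$ we have $\mathsf w\leq-c$. On the support of $\chi_1$ we have $j=1+\Oh(\eta^{1/2})$; there we discard the $\theta$-derivative and apply~\eqref{eq:gap} for each $\theta$. This gives the lower bound $c\|\psi\|^2$, and~\eqref{eq:coercive} follows because $\mathsf w$ is bounded.

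For the second claim, fix $x_0\in\T$ and test the equation with $\varpi^2\psi$, where $\varpi=e^{-\beta|x-x_0|/\omega}$. The result is the left side of~\eqref{eq:coercive} evaluated at $\varpi\psi$, up to $\Oh_M(\beta)\|\varpi\psi\|^2$. Indeed, $\omega|\nabla\varpi|\leq\beta\varpi$, the ratio $\varpi(s,\theta)/\varpi(s',\theta)$ is at most $e^{\beta|s-s'|}$, and $Z$ decays exponentially. For small fixed $\beta$ we obtain
\begin{align*}
\|\varpi\psi\|+\|\varpi Z\Pi\psi\|\leq C_M\|\varpi F\|\leq C_M\omega\|F\|_{L^\infty}.
\end{align*}
The interior $H^2$ estimate on the disc of radius $\omega$ about $x_0$ now bounds $|\psi(x_0)|$. Then $Z\Pi\psi$ is bounded as well, and the interior $W^{2,4}$ estimate bounds $\omega|\nabla\psi|$.
\end{proof}

\subsection{The slow field}
The function
\begin{align*}
\chi_h:=J^{-1}\big(f(u_*,\vout)-f(u_*,\cV_*(s-h))\big)
\end{align*}
is a smoothed indicator function of the spot. Given an even remainder $\rho$ with
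\begin{align}\label{eq:rho}
|\rho|\leq M_0\eta\mathbf 1_{B_{2\eps}}+\tau^3\eta^2,
\end{align}
we define
\begin{align}\label{eq:u}
\Theta:=\eps^{-2}G_0*(\chi_h-\rho/J),\qquad u:=u_*+\frac NI\eta\big(1-\Gamma(\Theta-\bar\Theta)\big),
\end{align}
where $\bar\Theta$ is the mean of $\Theta$ over the curve $s=0$.

\begin{Lemma}\label{lem:slow}
For $\eps$ small depending on $M_0$ and $M$, and with constants independent of both,
\begin{align}\label{eq:ubounds}
|\nabla u|\lesssim\frac\eta{\eps+|x|},\qquad|u-u_*|\lesssim\eta\log\Big(2+\frac{|x|}\eps\Big),\qquad|\Delta u|\lesssim\frac\eta{\eps^2}.
\end{align}
In $\mathcal T$, with constants which may depend on $M_0$,
\begin{align}
u_s&=\frac NI\eta^2\Big(\frac\Gamma2+\Oh_M(\eps^{1/2}\langle s\rangle)\Big),\label{eq:us}\\
\mathsf c(u)&=\eta H+\eta^2\Big(\frac\Gamma2s-\Gamma Sh+\Oh(1)+\Oh_M(\eps^{1/2}\langle s\rangle^2)\Big).\label{eq:cu}
\end{align}
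\end{Lemma}
\begin{proof}
The source $\chi_h-\rho/J$ is $\Oh(1)$ on $B_{2\eps}$ and $\Oh(\eps^2)$ elsewhere, and $|\nabla G_0|\lesssim1/|x|$. This gives $|\nabla\Theta|\lesssim1/(\eps+|x|)$ and $|\Theta|\lesssim\tau$. Together with $(\nu^2-\Delta)G_0*F=F-\int_\T F$, it proves~\eqref{eq:ubounds}.

Split $\Theta=\Theta_0+\Theta_1+\Theta_2$ according to the sources $\mathbf 1_{\eps\Omega}$, $\chi_h-\mathbf 1_{\eps\Omega}$ and $-\rho/J$, and use the variable $X=x/\eps\in B_2$. Up to additive constants, $\Theta_0$ and $\Theta_1$ are convolutions with $K$. We shall use that $\int_D|X|^{-1}\dd X\lesssim|D|^{1/2}$ for every set $D$.

The gradient $\nabla_X\Theta_0$ is within $\Oh(\eps^{1/2})$ of the gradient of the logarithmic potential of the unit disc, which is Lipschitz and equals $-e_\theta/2$ at $e_\theta$. Thus $\partial_s\Theta_0=\eta(-\frac12+\Oh(\eps^{1/2}\langle s\rangle))$. Since $H$ has mean $1$, equation~\eqref{eq:shape} gives $1-\Gamma(\Theta_0-\bar\Theta_0)=H$ on $s=0$.

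The source of $\Theta_1$ is $\Oh_M(e^{-c|s|})$, so $\nabla_X\Theta_1=\Oh_M(\eta^{1/2})$. Its integral against $j\dd s$ is $h+\mathrm{const}+\Oh_M(\eta)$. For $|t|\leq\frac12$, the distance $|\gamma(\theta)-\gamma(\theta')-tn(\theta')|$ is comparable to $|e_\theta-e_{\theta'}|+|t|$, and differs from $|e_\theta-e_{\theta'}|$ by $\Oh(\eps|e_\theta-e_{\theta'}|+|t|)$. Therefore
\begin{align*}
\int_0^{2\pi}\Big|K\big(\gamma(\theta)-\gamma(\theta')-tn(\theta')\big)+\frac1{2\pi}\log|e_\theta-e_{\theta'}|\Big|\dd\theta'\lesssim\eps+|t|^{1/2},
\end{align*}
and so $\Theta_1-\bar\Theta_1=\eta Sh+\Oh_M(\eta\eps^{1/2})$ on $s=0$.

Finally, $|\nabla_X\Theta_2|\lesssim M_0\eta+\tau^3\eta^2/\eps\lesssim(M_0+1)\eta$. These facts give~\eqref{eq:us}. They also give~\eqref{eq:cu}, because $\mathsf c(u)=\eta(1-\Gamma(\Theta-\bar\Theta))+\Oh(\eta^2)$ on $B_{2\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
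\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We take $u$ as in~\eqref{eq:u} and seek $v=v_h+\psi$, where $v_h(x):=\cV(s-h(\theta),u(x))$. The second equation of~\eqref{eq:scaled} becomes $A\psi+E+Q=0$, where
\begin{align*}
A:=\omega^2\Delta+g_v(u,v_h),\qquad E:=\omega^2\Delta v_h+g(u,v_h),\qquad Q:=g(u,v_h+\psi)-g(u,v_h)-g_v(u,v_h)\psi.
\end{align*}

\emph{The residual.} By~\eqref{eq:front}, \eqref{eq:fermi} and~\eqref{eq:ubounds},
\begin{align*}
E=\big(\eta H/j-\mathsf c(u)-\eta^2h''\big)\cV_s+\eta^2(h')^2\cV_{ss}+2u_s\cV_{su}+\Oh_M(\eta^3).
\end{align*}
Here $\eta H/j=\eta H-\eta^2sH^2+\Oh(\eta^3s^2)$, $H=1+\Oh(\eps)$ and $u_s=\Oh(\eta^2)$. Inserting~\eqref{eq:cu}, we find
\begin{align*}
\eta^{-2}E=\Big(-h''-\Big(1+\frac\Gamma2\Big)s+\Gamma Sh\Big)\cV_*'(s-h)+(h')^2\cV_*''(s-h)+\Oh(e^{-c|s-h|})+\Oh_M(\eps^{1/2}).
\end{align*}
Since $\int\cV_*'\cV_*''\dd s=0$ and $\int s\,\cV_*'(s-h)^2\dd s=Nh+\Oh(1)$, it follows that
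\begin{align}\label{eq:residual}
E=\Oh_M(\eta^2),\qquad\int Ej^3Z\dd s=N\eta^2\big(\cJ h+\Oh(1)+\Oh_M(\eps^{1/2})\big).
\end{align}
We also need the projection of $A\psi$. We integrate by parts in $s$, use $Z_{ss}+g_v(u,v_h)Z=\Oh_M(\eta e^{-c|s|})$, and apply the product rule in $\theta$. This gives
\begin{align}\label{eq:project}
\int(A\psi)j^3Z\dd s=\eta^2(\Pi\psi)''+\int(\eta\alpha_1\psi+\eta^2\alpha_2\psi_\theta)\dd s,
\end{align}
where $\alpha_1,\alpha_2=\Oh_M(e^{-c|s|})$, the coefficient $\alpha_1$ is affine in $h''$, and $\alpha_2$ does not involve $h''$.

\emph{The fixed point.} Let $\mathcal S$ be the set of triples $(h,\psi,\rho)$, invariant under $x\mapsto-x$, which satisfy $\|h\|_{W^{2,\infty}}\leq M$, $|\psi|+\omega|\nabla\psi|\leq\tau\eta^2$ and~\eqref{eq:rho}. Set
\begin{align*}
\mathcal F:=\int\big((E+Q)j^3Z+\eta\alpha_1\psi+\eta^2\alpha_2\psi_\theta\big)\dd s,
\end{align*}
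and define a map $(h,\psi,\rho)\mapsto(\tilde h,\tilde\psi,\tilde\rho)$ by
\begin{gather*}
\tilde h=h-(N\eta^2)^{-1}\cJ^{-1}\mathcal F,\qquad-A\tilde\psi+Z\Pi\tilde\psi=E+Q,\\
\tilde\rho=f(u,v_h+\psi)-f(u_*,\cV_*(s-h))+\mu^2(u-u_*).
\end{gather*}
By~\eqref{eq:ubounds}, $|\tilde\rho|\leq C\eta$ on $B_{2\eps}$, with $C$ independent of $M_0$ and $M$. This fixes $M_0$. Outside $B_{2\eps}$ we have $v_h=\vout(u)$, so the terms linear in $u-u_*$ cancel and $\tilde\rho=\Oh(\tau^2\eta^2)$. Next, $|\psi_\theta|\lesssim\tau\eta$, so~\eqref{eq:residual} gives $\|\tilde h\|_{W^{2,\infty}}\leq C+C_M\eps^{1/2}$. We fix $M=C+1$. Finally, Lemma~\ref{lem:layer} gives
\begin{align}\label{eq:psi}
|\tilde\psi|+\omega|\nabla\tilde\psi|\leq C_M\eta^2.
\end{align}
Thus $\mathcal S$ is mapped into itself for small $\eps$.

The set $\mathcal S$ is convex, and it is compact and metrizable in the weak-$*$ topology of $W^{2,\infty}\times W^{1,\infty}\times L^\infty$. Along a convergent sequence, $h$ and $u$ converge in $C^1$ and $\psi$ converges uniformly. The weakly convergent quantities $h''$, $\Delta u$ and $\psi_\theta$ enter linearly, with uniformly convergent coefficients. The map is therefore continuous, and has a fixed point by the Schauder--Tychonoff theorem.

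At a fixed point, $\mathcal F=0$ and $A\psi+E+Q=Z\Pi\psi$. By~\eqref{eq:project}, $\eta^2(\Pi\psi)''=(\int Z^2j^3\dd s)\Pi\psi$, which forces $\Pi\psi=0$. Hence the $v$-equation holds. Moreover, $f(u,v)+\mu^2(u-u_*)=-a_*-J\chi_h+\rho$. Applying $\nu^2-\Delta$ to~\eqref{eq:u} and using~\eqref{eq:relation}, we see that the $u$-equation holds with $a$ equal to
\begin{align*}
\mathsf a:=a_*+\mu^2\frac NI\eta(1+\Gamma\bar\Theta)+\int_\T(J\chi_h-\rho).
\end{align*}
On all of $\mathcal S$ we have $\int_\T\chi_h=\pi\eps^2+\Oh(\eps^3)$ and, by~\eqref{eq:K}, $\bar\Theta=\tau/2+\Oh(1)$. Hence $\mathsf a$ has the expansion~\eqref{eq:a}. Elliptic regularity makes $(u,v)$ smooth, and its profile follows from~\eqref{eq:ubounds}, \eqref{eq:psi} and $\eta\asymp R^2$.

\emph{Prescribing $a$.} Let $\eps_a:=((a-a_*)/(\pi J))^{1/2}$, and keep $\delta$ and $R$ fixed. We add $\eps\in[0.9\eps_a,1.1\eps_a]$ to the unknowns, with $L=R/\eps$. In the definition of $\mathcal S$ we replace $\eps$ by $\eps_a$, which only affects constants. We extend the map by $\tilde\eps:=\eps((a-a_*)/(\mathsf a-a_*))^{1/2}$. By~\eqref{eq:a}, $\tilde\eps=\eps_a(1+\Oh(\eps_a)+o(1))$ as $\delta\to0$. The extended map is thus a continuous self-map when $\alpha_0$ and $\delta$ are small, and $\mathsf a=a$ at its fixed points.
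\end{proof}

\section{Pattern (in)stability}\label{sec:stability}
We fix a solution $(u,v)$ from~\S\ref{sec:existence}. The constants $M_0$ and $M$ are now fixed, and derivatives of $f,g$ are evaluated at $(u,v)$. From here on, $\psi$ denotes a perturbation of $v$.

With $\chi$ as in~\S\ref{sec:prelim}, let $\Xi(x):=x-\sum_p\chi(x-p)(x-p)$. This function is odd, vanishes on $B_{r_0}$, and satisfies $\Xi(x+p)=\Xi(x)+p$. We write a Bloch eigenfunction as $e^{ik\cdot\Xi}(\phi,\psi)$ with $\phi,\psi$ periodic. Setting $\nabla_k:=\nabla+i\nabla(k\cdot\Xi)$, we obtain on $\T$ the eigenvalue problem
\begin{align}\label{eq:evp}
\begin{split}
L^2\lambda\phi&=\nabla_k\cdot\nabla_k\phi+L^2(f_u\phi+f_v\psi)\\
\lambda\psi&=\omega^2\nabla_k\cdot\nabla_k\psi+g_u\phi+g_v\psi.
\end{split}
\end{align}
Its coefficients do not depend on $k$ in $B_{r_0}$, and the reflection $x\mapsto-x$ exchanges $k$ and $-k$. We put $\lambda=\eta^2\sigma$ and consider $\Re\sigma\geq-2$. The linearization is a uniformly bounded perturbation of a nonpositive self-adjoint operator, so we may assume throughout that $|\lambda|\leq C$.

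We reduce~\eqref{eq:evp} by repeated Schur complements. Each step multiplies an analytic Fredholm family by invertible analytic families, and so preserves eigenvalues and their algebraic multiplicities~\cite{GS}. The first step is a quantitative two-dimensional version of the singular limit eigenvalue method of Nishiura and Fujii~\cite{NF}.

\subsection{The linearized layer}
Let $Y:=\{\psi\in H^1(\T):\Pi\psi=0\}$ and
\begin{align*}
\fa_k(\psi,\tilde\psi):=\int_\T\big(\omega^2\nabla_k\psi\cdot\overline{\nabla_k\tilde\psi}-g_v\psi\overline{\tilde\psi}\big).
\end{align*}
The following lemma is in the spirit of the spectral estimates for diffuse interfaces in~\cite{Chen}.

\begin{Lemma}\label{lem:forms}
For $\psi\in Y$ and $\xi,\tilde\xi\in H^1(S^1)$, we have $\fa_k(\psi,\psi)\geq c\|\psi\|_\omega^2$ and
\begin{align}
|\fa_k(\xi Z,\psi)|&\lesssim\eta^2(\eps\omega)^{1/2}\|\xi\|_{H^1}\|\psi\|_\omega,\label{eq:offdiag}\\
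\fa_k(\xi Z,\tilde\xi Z)&=N\eps\omega\eta^2\Big[\oint\Big(\xi'\overline{\tilde\xi'}-\Big(1+\frac\Gamma2\Big)\xi\overline{\tilde\xi}\Big)+\Oh(\eps^{1/2})\|\xi\|_{H^1}\|\tilde\xi\|_{H^1}\Big].\label{eq:diag}
\end{align}
\end{Lemma}
\begin{proof}
The first claim follows from~\eqref{eq:coercive}, since $\fa_k-\fa_0=\Oh(\omega)$ with respect to $\|\cdot\|_\omega$. Now let $A:=\omega^2\Delta+g_v(u,v)$. Differentiating~\eqref{eq:front} gives $Z_{ss}+\eta HZ_s+g_v(\bar u,\cV(s-h,\bar u))Z=0$. By~\eqref{eq:cu} and~\eqref{eq:psi}, the pair $(u,v)$ differs from $(\bar u,\cV(s-h,\bar u))$ by $\Oh(\eta^2\langle s\rangle^2)$ in $\mathcal T$. Hence $AZ=\Oh(\eta^2e^{-c|s|})$. For any $\psi\in H^1(\T)$, integration by parts gives
\begin{align}\label{eq:ibp}
\fa_k(\xi Z,\psi)=-\int_\T\xi(AZ)\bar\psi+\eps\omega\eta^2\iint j^{-1}\xi'\big(Z\bar\psi_\theta-Z_\theta\bar\psi\big)\dd s\dd\theta.
\end{align}
If $\psi\in Y$, then differentiating $\Pi\psi=0$ shows that
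\begin{align*}
\int j^{-1}Z\psi_\theta\dd s=\int\big((j^{-1}-j)Z\psi_\theta-(jZ)_\theta\psi\big)\dd s.
\end{align*}
Since $j^{-1}-j=\Oh(\eta|s|)$ and $\eta|\psi_\theta|\lesssim\omega|\nabla\psi|$, this proves~\eqref{eq:offdiag}.

Taking $\psi=\tilde\xi Z$ in~\eqref{eq:ibp} gives
\begin{align}\label{eq:p01}
\fa_k(\xi Z,\tilde\xi Z)=\eps\omega\eta^2\oint\big(p_1\xi'\overline{\tilde\xi'}-p_0\xi\overline{\tilde\xi}\big),
\end{align}
where $p_1=\int j^{-1}Z^2\dd s=N+\Oh(\eta)$ and $p_0=\eta^{-2}\int jZAZ\dd s=\Oh(1)$. We identify $p_0$ from the translation identities $A(\omega\partial_iv)=-g_u\omega\partial_iu$. Test the $i$th identity with $\zeta n_iZ$, where $\zeta(\theta)$ is smooth and real, and sum over $i$. By~\eqref{eq:us} and $\int g_uZj\dd s=-I+\Oh(\eta)$,
\begin{align*}
\sum_i\fa_0(\omega\partial_iv,\zeta n_iZ)=\int_\T g_uu_s\zeta Z=\eps\omega\eta^2\Big(-\frac{N\Gamma}2\oint\zeta+\Oh(\eps^{1/2})\|\zeta\|_{L^1}\Big).
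\end{align*}
In $\mathcal T$ we have $\omega\partial_iv=n_iZ+\Oh(\eta)$, and $\|A(\zeta n_iZ)\|_{L^1(\T)}\lesssim\eps\omega\eta^2\|\zeta\|_{W^{2,1}}$. Since $\sum_in_i'(\zeta n_i)'=H^2\zeta$, formula~\eqref{eq:p01} shows that the left side equals
\begin{align*}
\eps\omega\eta^2\Big(\oint(p_1H^2-p_0)\zeta+\Oh(\eta)\|\zeta\|_{W^{2,1}}\Big).
\end{align*}
Therefore $|\oint(p_0-N(1+\Gamma/2))\zeta|\lesssim\eps^{1/2}\|\zeta\|_{L^1}+\eta\|\zeta\|_{W^{2,1}}$. As $p_0$ is bounded, mollifying $\zeta$ on the scale $\eta^{1/2}$ turns this into the bound $C\eps^{1/2}\|\zeta\|_{W^{1,1}}$. Applying it to $\zeta=\xi\overline{\tilde\xi}$ proves~\eqref{eq:diag}.
\end{proof}

\subsection{Reduction to a sharp interface}
We multiply the second equation of~\eqref{eq:evp} by $JL^2/I>0$. The weak formulation is then given by the form
\begin{align*}
\cA:=\int_\T\Big(\nabla_k\phi\cdot\overline{\nabla_k\tilde\phi}+L^2\big((\lambda-f_u)\phi-f_v\psi\big)\overline{\tilde\phi}\Big)+\frac{JL^2}I\Big(\fa_k(\psi,\tilde\psi)+\int_\T(\lambda\psi-g_u\phi)\overline{\tilde\psi}\Big).
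\end{align*}
Decompose $\psi=-(JL^2\eps\omega)^{-1}\xi Z+\psi^\perp$ with $\psi^\perp\in Y$, and likewise $\tilde\psi$. By Lemma~\ref{lem:forms}, the block of $\cA$ on $Y$ has an inverse of norm $\Oh(L^{-2})$ with respect to $\|\cdot\|_\omega$. Eliminating $\psi^\perp$ leaves a form $\cB$, analytic in $\lambda$, for
\begin{align*}
w=(\phi,\xi)\in\mathcal X:=H^1(\T)\times H^1(S^1).
\end{align*}
Under the sign $\oint$, the symbol $\phi$ stands for the trace $\phi(\eps e_\theta)$. We compare $\cB$ with the sharp interface form
\begin{align*}
\cB^0(w,\tilde w):=\int_\T\big(\nabla_k\phi\cdot\overline{\nabla_k\tilde\phi}+L^2\beta(\lambda)\phi\overline{\tilde\phi}\big)+\oint\big(\xi\overline{\tilde\phi}-\phi\overline{\tilde\xi}\big)+\frac1\Gamma\oint\Big(\xi'\overline{\tilde\xi'}+\Big(\sigma-1-\frac\Gamma2\Big)\xi\overline{\tilde\xi}\Big),
\end{align*}
where $\beta(\lambda):=\lambda-f_u^\circ-f_v^\circ g_u^\circ/(\lambda-g_v^\circ)$. The error is measured by a local seminorm and a global norm,
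\begin{align*}
[w]:=\|\nabla\phi\|_{L^2(B_{2\eps})}+\|\xi\|_{H^1},\qquad\|w\|_k:=\|\nabla_k\phi\|+L\|\phi\|+\|\xi\|_{H^1},
\end{align*}
which satisfy $[w]\leq\|w\|_k\lesssim\|w\|_{\mathcal X}$.

\begin{Proposition}\label{prop:reduction}
The form $\cE:=\cB-\cB^0$ satisfies
\begin{align}\label{eq:E}
|\cE(w,\tilde w)|\lesssim\eps^{1/2}[w][\tilde w]+\eps^2\tau\|w\|_k\|\tilde w\|_k.
\end{align}
Its first and second derivatives in $k$ have norm $\Oh(\eps^3)$ on $\mathcal X$.
\end{Proposition}
\begin{proof}
We use the elementary estimates
\begin{gather}
\eps^{-1}\|\phi\|_{L^2(B_{2\eps})}+\|\phi(\eps e_\theta)\|_{L^2(S^1)}\lesssim\tau^{1/2}\|\phi\|_{H^1(B_{r_0})}\lesssim\tau^{1/2}L^{-1}\|w\|_k,\label{eq:trace1}\\
\|\phi(s,\theta)-\phi(\eps e_\theta)\|_{L^2(S^1)}\lesssim(\eps+\eta|s|)^{1/2}\|\nabla\phi\|_{L^2(B_{2\eps})}.\label{eq:trace2}
\end{gather}
The first follows by integrating along rays. For the second, in the variable $x/\eps$, we integrate along the normal to $\gamma(\theta)$, then along the segment to $(1+C\eps)e_\theta$, and then radially to $e_\theta$. For large $C$, the segments of the middle family are disjoint and uniformly transverse to circles.

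A Schur complement is unchanged if elements of the eliminated space are added to its two arguments. Let $\chi_\eps$ vanish on $B_{1.8\eps}$ and equal $1$ outside $B_{2\eps}$, with $|\nabla\chi_\eps|\lesssim1/\eps$. We add to $w$ and $\tilde w$ the elements
\begin{align*}
\psi^\circ=\frac{g_u^\circ}{\lambda-g_v^\circ}\chi_\eps\phi,\qquad\tilde\psi^\circ=\frac IJ\frac{f_v^\circ}{\bar\lambda-g_v^\circ}\chi_\eps\tilde\phi
\end{align*}
of $Y$. Outside $B_{2\eps}$, the derivatives of $f,g$ are within $\Oh(\eta\tau)$ of their values at $(u_*,\vout)$. Also $|JL^2\eps\omega|\asymp\eta^2$, and $\xi Z$ is orthogonal to $Y$ in $L^2$. Hence, by~\eqref{eq:offdiag} and~\eqref{eq:trace1}, the functional $\cA(w+\psi^\circ,\cdot)$ has norm on $Y$ at most
\begin{align*}
CL^2\Big((\eps\omega)^{1/2}\|\xi\|_{H^1}+\omega\|\nabla_k\psi^\circ\|+\|\phi\|_{L^2(B_{2\eps})}+\eta\tau\|\phi\|\Big)\lesssim L\eps\tau^{1/2}\|w\|_k.
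\end{align*}
The analogous bound holds for $\cA(\cdot,\tilde w+\tilde\psi^\circ)$. It follows that
\begin{align*}
\cB(w,\tilde w)=\cA(w+\psi^\circ,\tilde w+\tilde\psi^\circ)+\Oh(\eps^2\tau)\|w\|_k\|\tilde w\|_k.
\end{align*}

We now evaluate the first term on the right. The supports of $Z$ and $\chi_\eps$ are disjoint. By~\eqref{eq:trace1}, the terms which contain neither $\xi$ nor $\tilde\xi$ give the first integral in $\cB^0$, up to $\Oh(\eps^2\tau)\|w\|_k\|\tilde w\|_k$. The terms which contain both give the last integral, up to $\Oh(\eps^{1/2})[w][\tilde w]$, by~\eqref{eq:diag}, \eqref{eq:relation} and $\Pi Z=N$. In particular, the term containing $\sigma$ is exact. The two remaining terms are
\begin{align*}
\frac1J\iint f_v\xi Z\overline{\tilde\phi}\,j\dd s\dd\theta+\frac1I\iint g_u\phi\overline{\tilde\xi}Zj\dd s\dd\theta.
\end{align*}
We have $\int f_vZj\dd s=J+\Oh(\eta)$ and $\int g_uZj\dd s=-I+\Oh(\eta)$. By~\eqref{eq:trace1}, \eqref{eq:trace2} and $\eta/L\lesssim\eps^2$, these terms give the middle integral, with an error of the form~\eqref{eq:E}.

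Finally, $\cE$ depends on $k$ only through the inverse of the block on $Y$. The $k$-derivatives of $\fa_k$ are $\Oh(\omega)$, the couplings between $\mathcal X$ and $Y$ are $\Oh(L^2)$, and $\omega\lesssim\eps^3$. This proves the last claim.
\end{proof}

\begin{Lemma}\label{lem:large}
Every eigenvalue with $\Re\sigma\geq-2$ satisfies $|\sigma|\lesssim1$.
\end{Lemma}
\begin{proof}
By (H3), $\Re\beta(\lambda)\geq\min\{-f_u^\circ,\mu^2\}$ for $\Re\lambda\geq0$, and so $\Re\beta(\lambda)\geq c$ in our region. Let $w\neq0$ lie in the kernel of $\cB$. We add $\cB(w,(0,\xi))$ to the complex conjugate of $\cB(w,(\phi,0))$. The coupling terms cancel, which leaves
\begin{align*}
\|\nabla_k\phi\|^2+L^2\overline{\beta(\lambda)}\|\phi\|^2+\Gamma^{-1}\big(\|\xi'\|^2+(\sigma-1-\Gamma/2)\|\xi\|^2\big)=\Oh(\eps^{1/2})\|w\|_k^2.
\end{align*}
The real part gives $\|w\|_k\lesssim\|\xi\|$. The same identity then gives $|\sigma|\lesssim1$.
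\end{proof}

From now on $\sigma$ is bounded. Then $\beta(\lambda)=\mu^2+\Oh(\eta^2)$, so we may replace $L^2\beta(\lambda)$ by $\nu^2$ in $\cB^0$ without affecting Proposition~\ref{prop:reduction}.

\subsection{Shape modes}
Fix $\ell_0\geq1$. Let $\mathcal X_1\subset\mathcal X$ consist of the pairs $(0,\xi)$ in which $\xi$ contains only the Fourier modes $1\leq|\ell|\leq\ell_0$. Let $\mathcal X_2$ consist of the pairs $(\phi,\xi)$ in which these modes are absent. On $\mathcal X_1$ we use the inner product of $L^2(S^1)$.

\begin{Lemma}\label{lem:finite}
Let $\sigma$ be bounded, with $\Re\sigma\geq-2$, and bounded away from $\{\sigma_\ell:\ell>\ell_0\}$. Then the blocks of $\cB$ and $\cB^0$ on $\mathcal X_2$ have inverses of norm $\Oh(\tau^C)$. The Schur complements $\cM(k,\sigma)$ and $\cM^0(k,\sigma)$ on $\mathcal X_1$ are both of the form
\begin{align}\label{eq:Mrough}
\Gamma^{-1}\mathrm{diag}(\sigma-\sigma_{|\ell|})+\Oh(\eps^{1/3}).
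\end{align}
\end{Lemma}
\begin{proof}
Since $\|\cE\|\lesssim\eps^{1/2}$ and $\|\cB^0\|\lesssim\tau^{1/2}$ on $\mathcal X$, it suffices to treat $\cB^0$. We undo the gauge transformation, which does not alter traces, and write $e^{ik\cdot\Xi}\phi=\phi_0e^{ik\cdot x}+\phi'$ with $\phi'\perp e^{ik\cdot x}$. The block of $\phi'$ is uniformly coercive, and its inverse is convolution with $G_k$. Eliminating $\phi'$ leaves the operator
\begin{align*}
(\phi_0,\xi)\mapsto\Big((|k|^2+\nu^2)\phi_0+\oint\xi\bar{\mathsf e},\;\;T\xi-\phi_0\mathsf e\Big),\qquad\mathsf e(\theta):=e^{i\eps k\cdot e_\theta},
\end{align*}
where
\begin{align*}
T\xi:=\Gamma^{-1}(\sigma-\partial_\theta^2-1-\Gamma/2)\xi+\int_0^{2\pi}G_k(\eps(e_\theta-e_{\theta'}))\xi(\theta')\dd\theta'.
\end{align*}
By Lemma~\ref{lem:green},
\begin{align*}
T\xi=\Gamma^{-1}(\sigma+\cJ)\xi+\Big(\frac\tau{2\pi}+G_k^{\mathrm r}(0)\Big)\oint\xi+\Oh(\eps)\|\xi\|.
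\end{align*}
Let the index $1$ refer to the modes in $\mathcal X_1$, and the index $2$ to the remaining modes of $\xi$. Then $T_{12},T_{21},\mathsf e_1=\Oh(\eps)$ and $\mathsf e_2=1+\Oh(\eps)$. The operator $T_{22}:H^1\to H^{-1}$ has a uniformly bounded inverse, and $T_{22}^{-1}1=\tau^{-1}+\Oh(\tau^{-2})$. Consequently,
\begin{align}\label{eq:sk}
s_k:=\oint(T_{22}^{-1}\mathsf e_2)\bar{\mathsf e}_2=\frac{2\pi}\tau+\Oh(\tau^{-2}).
\end{align}
After eliminating $\xi_2$, the coefficient of $\phi_0$ is $|k|^2+\nu^2+s_k$, which has modulus at least $1/\tau$. This proves the bound on the inverse. Eliminating $\phi_0$, we obtain
\begin{align}\label{eq:M0}
\cM^0=T_{11}-T_{12}T_{22}^{-1}T_{21}+\frac{\mathsf b\mathsf b'}{|k|^2+\nu^2+s_k},
\end{align}
with $\mathsf b:=\mathsf e_1-T_{12}T_{22}^{-1}\mathsf e_2$ and $\mathsf b':=\mathsf e_1^*-\mathsf e_2^*T_{22}^{-1}T_{21}$. Both are $\Oh(\eps)$, and~\eqref{eq:Mrough} follows.
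\end{proof}

\subsection{Translational modes: recovering the phonon spectrum}
We now take $\ell_0=1$ and $\sigma=0$, and indicate the dependence on $k$ by a subscript. We identify $\zeta\in\mathbb{C}^2$ with $\pi^{-1/2}\zeta\cdot e_\theta\in\mathcal X_1$. We first compute the Schur complement of the sharp interface form.

\begin{Lemma}\label{lem:model}
The matrix $\widehat\cD(k):=(\pi\eps^2)^{-1}(\cM^0_k-\cM^0_0)$ is Hermitian and $\Oh(\tau|k|^2)$. Its eigenvalues are $d_\pm(k)+\Oh(\tau^{-1/2})(|d_\pm(k)|+|k|^2)$.
\end{Lemma}
\begin{proof}
For $\sigma=0$ the operator $T$ is self-adjoint. Thus $\mathsf b'=\mathsf b^*$, the number $s_k$ is real, and $\cM_k^0$ is Hermitian. The singular part of $G_k$ is radial and independent of $k$, so it contributes a fixed Fourier multiplier to $T$. We expand the kernel $G_k^{\mathrm r}(\eps(e_\theta-e_{\theta'}))$ in powers of $\eps$. The constant term annihilates $\mathcal X_1$, and the linear term maps $\mathcal X_1$ into the constants. The following estimates therefore hold together with two derivatives in $k$, where $T_*$ is independent of $k$:
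\begin{gather*}
T_{11}=T_*-\pi\eps^2\nabla^2G_k^{\mathrm r}(0)+\Oh(\eps^3),\qquad\mathsf e_1=i\sqrt\pi\,\eps k+\Oh(\eps^3),\\
T_{12}=\Oh(\eps),\qquad T_{22}^{-1}T_{21}=\Oh(\eps/\tau),\qquad T_{22}^{-1}\mathsf e_2=\Oh(1/\tau).
\end{gather*}
By reflection symmetry, $T_{11}-T_{12}T_{22}^{-1}T_{21}$ is even in $k$ and $\mathsf b$ is odd. Taylor's theorem and~\eqref{eq:M0} give
\begin{align*}
\widehat\cD(k)=\cD^{\mathrm r}_\nu(k)+\frac{\tilde k\tilde k^*}{|k|^2+\nu^2+s_k}+\Oh(|k|^2/\tau),\qquad\tilde k=k+\Oh(|k|/\tau).
\end{align*}
In particular, $\widehat\cD=\Oh(\tau|k|^2)$. By Lemma~\ref{lem:green}, $\cD^{\mathrm r}_\nu=\cD^{\mathrm r}_{\hat\nu}+\Oh(|k|^2/\tau)$. By~\eqref{eq:sk}, the denominator is $(|k|^2+\hat\nu^2)(1+\Oh(1/\tau))$. For a unit vector $\zeta$,
\begin{align*}
\big||\tilde k^*\zeta|^2-|k\cdot\zeta|^2\big|\lesssim\tau^{-1/2}|k\cdot\zeta|^2+\tau^{-3/2}|k|^2.
\end{align*}
Using $\hat\nu^2\geq2\pi/\tau$ and~\eqref{eq:Dsplit}, we conclude that $\pm(\widehat\cD-\cD_{\hat\nu})\leq C\tau^{-1/2}(\cD_{\hat\nu}+C|k|^2\mathrm{Id})$. The min-max principle completes the proof.
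\end{proof}

The matrices $\cM_k$ and $\cM_k^0$ are so far only known to agree to order $\eps^{1/3}$. The next proposition, which is the key step, shows that their variations in $k$ agree far more closely.

\begin{Proposition}\label{prop:key}
We have $\cM_k=\pi\eps^2\widehat\cD(k)+\Oh(\eps^{7/3}|k|^2)$ for all $k\in\BZ$.
\end{Proposition}
\begin{proof}
The two translation modes are linearly independent solutions of~\eqref{eq:evp} at $k=0$, $\lambda=0$. Hence the $2\times2$ matrix $\cM_0$ vanishes.

We regard forms as operators $\mathcal X\to\mathcal X^*$. Let $\cR_k$ be the inverse of the block of $\cB_k$ on $\mathcal X_2$, extended by zero. Define $\Phi,\Psi:\mathcal X_1\to\mathcal X$ by $\Phi=\mathrm{Id}-\cR_0\cB_0$ and $\Psi=\mathrm{Id}-\cR_0^*\cB_0^*$. These maps add elements of $\mathcal X_2$ to their arguments, so $\cM_k=\Psi^*(\cB_k-\cB_k\cR_k\cB_k)\Phi$. Since $\cR_k\cB_0\Phi=0$ and $\Psi^*\cB_0\cR_k=0$, we obtain the exact identity
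\begin{align}\label{eq:identity}
\cM_k-\cM_0=\Psi^*(Q_k-Q_k\cR_kQ_k)\Phi,\qquad Q_k:=\cB_k-\cB_0=P_k+\cE_k-\cE_0,
\end{align}
where $P_k:=\cB_k^0-\cB_0^0$. The same identity holds for $\cB^0$, with $P_k,\cR_k^0,\Phi^0,\Psi^0$ in place of $Q_k,\cR_k,\Phi,\Psi$. All of these operators are $\Oh(\tau^C)$, and
\begin{align}\label{eq:close}
\|\cR_k-\cR_k^0\|+\|\Phi-\Phi^0\|+\|\Psi-\Psi^0\|\lesssim\eps^{1/2}\tau^C.
\end{align}
By symmetry, the ranges of $\Phi,\Psi,\Phi^0,\Psi^0$ consist of odd elements.

We first remove $\cE_k-\cE_0$ from~\eqref{eq:identity}. The matrix $\Psi^*(\cE_k-\cE_0)\Phi$ is even in $k$, and is therefore $\Oh(\eps^3\tau^C|k|^2)$ by Proposition~\ref{prop:reduction}. The other terms containing $\cE_k-\cE_0$ obey the same bound, as $Q_k=\Oh(|k|)$.

Next, write $\|w\|_{\mathrm{far}}:=\|\phi\|_{H^1(\T\setminus B_{r_0})}$. By the choice of gauge,
\begin{align}\label{eq:P}
|P_k(w,\tilde w)|\lesssim|k|\,\|w\|_{\mathrm{far}}\|\tilde w\|_{\mathrm{far}}.
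\end{align}
If $w$ and $\tilde w$ are both odd, the part of $P_k(w,\tilde w)$ which is linear in $k$ vanishes, and~\eqref{eq:P} holds with $|k|^2$ in place of $|k|$. We claim that, for $|\zeta|=1$,
\begin{align}\label{eq:far}
\|\Phi^0\zeta\|_{\mathrm{far}}\lesssim\eps\tau^C,\qquad\|(\Phi-\Phi^0)\zeta\|_{\mathrm{far}}\lesssim\eps^{3/2}\tau^C,
\end{align}
and likewise for $\Psi$. Given this claim, we subtract the two versions of~\eqref{eq:identity} and use~\eqref{eq:close}--\eqref{eq:far}. The difference is $\Oh(\eps^{5/2}\tau^C|k|^2)$, which proves the proposition.

To prove~\eqref{eq:far}, let $\langle\phi,\tilde\phi\rangle_\nu:=\int_\T(\nabla\phi\cdot\overline{\nabla\tilde\phi}+\nu^2\phi\overline{\tilde\phi})$. This form is uniformly coercive on odd functions in $H^1(\T)$. Suppose that $\phi$ is odd and that
\begin{align}\label{eq:dual}
|\langle\phi,\tilde\phi\rangle_\nu|\leq C_1\big(\|\nabla\tilde\phi\|_{L^2(B_{2\eps})}+\eps\|\tilde\phi\|_{H^1}\big)\quad\text{for all odd }\tilde\phi.
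\end{align}
Choose the odd $\tilde\phi$ for which $\langle\cdot,\tilde\phi\rangle_\nu=(\cdot,\phi)_{H^1(\T\setminus B_{r_0})}$. Then $\|\tilde\phi\|_{H^1}\lesssim\|\phi\|_{\mathrm{far}}$ and $(\nu^2-\Delta)\tilde\phi=0$ in $B_{r_0}$. Interior regularity gives $\|\nabla\tilde\phi\|_{L^2(B_{2\eps})}\lesssim\eps\|\phi\|_{\mathrm{far}}$. Thus~\eqref{eq:dual} implies $\|\phi\|_{\mathrm{far}}\lesssim C_1\eps$.

Now write $\Phi\zeta=(\phi,\xi)$ and $\Phi^0\zeta=(\phi^0,\xi^0)$. Testing with $(\tilde\phi,0)\in\mathcal X_2$ gives
\begin{align*}
\langle\phi^0,\tilde\phi\rangle_\nu=-\oint\xi^0\overline{\tilde\phi},\qquad\langle\phi-\phi^0,\tilde\phi\rangle_\nu=-\oint(\xi-\xi^0)\overline{\tilde\phi}-\cE_0\big(\Phi\zeta,(\tilde\phi,0)\big).
\end{align*}
For odd $\tilde\phi$, the Poincar\'e and trace inequalities give $\|\tilde\phi(\eps e_\theta)\|_{L^2(S^1)}\lesssim\|\nabla\tilde\phi\|_{L^2(B_{2\eps})}$. By~\eqref{eq:E} and~\eqref{eq:close}, the bound~\eqref{eq:dual} therefore holds for $\phi^0$ with $C_1\lesssim\tau^C$, and for $\phi-\phi^0$ with $C_1\lesssim\eps^{1/2}\tau^C$. This proves~\eqref{eq:far}. The argument for $\Psi$ differs only in the sign of the coupling terms.
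\end{proof}

\subsection{Nonlinear stability}
We follow the phase modulation method of~\cite{JZ,MR}, which becomes short for even stationary patterns.

\begin{Proposition}\label{prop:nonlinear}
Let $W$ be a smooth, even, $\Lambda$-periodic stationary solution of $w_t=D\Delta w+F(w)$, where $D$ is positive and diagonal and $F$ is smooth. Suppose that $\partial_1W$ and $\partial_2W$ are linearly independent. If $W$ is diffusively stable, then it is nonlinearly stable.
\end{Proposition}
\begin{proof}
Constants in this proof depend on $W$. Let $\cL=D\Delta+F'(W)$, and let $\cL(k)=e^{-ik\cdot x}\cL e^{ik\cdot x}$ act on periodic functions. For small $k$, the spectral projection $\mathcal P(k)$ onto the two critical eigenvalues is smooth in $k$. Set $\Phi(k):=\mathcal P(k)\nabla W$, viewed as a map on $\mathbb{C}^2$, and define $\Psi(k)$ and the matrix $\mathsf M(k)$ by
\begin{align*}
\mathcal P(k)=\Phi(k)\Psi(k)^*,\qquad\cL(k)\Phi(k)=\Phi(k)\mathsf M(k).
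\end{align*}
By reflection symmetry, $\mathsf M$ is even, and $\mathsf M(0)=0$. The matrices $\mathsf M(k)/|k|^2$ are thus bounded, with spectrum in $\{\Re\lambda\leq-c\}$. It follows that $|e^{t\mathsf M(k)}|\lesssim e^{-c|k|^2t/2}$.

Write the Bloch decomposition as $y(x)=\int_\BZ e^{ik\cdot x}\check y(k,x)\dd k$. Then $|\Psi(k)^*\check y(k)|\lesssim\|y\|_{L^1}$. Let $\chi_1(k)$ be an even cutoff equal to $1$ near $k=0$, and let $\chi_2(t)$ be smooth, zero for $t\leq1$ and equal to $1$ for $t\geq2$. Define the real operators
\begin{align*}
\mathsf s(t)y:=\chi_2(t)\int_\BZ\chi_1(k)e^{ik\cdot x}e^{t\mathsf M(k)}\Psi(k)^*\check y(k)\dd k,\qquad\mathsf S(t):=e^{t\cL}-\nabla W\,\mathsf s(t).
\end{align*}
We have $\Phi(k)-\nabla W=\Oh(|k|)$. By sectoriality and compactness of $\BZ$, the operators $e^{t\cL(k)}(1-\chi_1\mathcal P(k))$ decay exponentially, uniformly in $k$. Parseval's identity therefore gives, for $\|y\|_{L^1\cap H^2}\leq1$,
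\begin{align}\label{eq:linear}
\|\mathsf sy\|_{H^4}\lesssim(1+t)^{-1/2},\qquad\|\mathsf sy\|_{L^\infty}+\|\nabla\mathsf sy\|_{H^3}+\|\partial_t\mathsf sy\|_{H^2}+\|\mathsf Sy\|_{H^2}\lesssim(1+t)^{-1}.
\end{align}

We seek $w=W^\zeta+y$, where the superscript denotes evaluation at $x+\zeta(x,t)$. With summation over repeated indices, the equation becomes $(\partial_t-\cL)(y+\zeta_i\partial_iW)=\mathcal N$, where
\begin{align*}
\mathcal N={}&F(W^\zeta+y)-F(W^\zeta)-F'(W)y+(D\Delta\zeta_i-\partial_t\zeta_i)\big((\partial_iW)^\zeta-\partial_iW\big)\\
&+2D\big((\partial_{ij}W)^\zeta-\partial_{ij}W\big)\partial_i\zeta_j+D(\partial_{ij}W)^\zeta\,\nabla\zeta_i\cdot\nabla\zeta_j.
\end{align*}
With $y_0:=w(0)-W$, it suffices to solve
\begin{align}\label{eq:duhamel}
(\zeta,y)(t)=(\mathsf s,\mathsf S)(t)y_0+\int_0^t(\mathsf s,\mathsf S)(t-t')\mathcal N(t')\dd t'.
\end{align}
Since $\mathsf s(0)=0$, we have $\zeta(0)=0$, and differentiating $\zeta$ in time produces no boundary term. We use the norm
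\begin{align*}
\Upsilon:=\sup_{t\geq0}\Big[(1+t)^{1/2}\|\zeta\|_{H^4}+(1+t)\big(\|\zeta\|_{L^\infty}+\|\nabla\zeta\|_{H^3}+\|\zeta_t\|_{H^2}+\|y\|_{H^2}\big)\Big].
\end{align*}
Each term of $\mathcal N$ is at least quadratic and contains a factor $y$, $\nabla\zeta$, $\Delta\zeta$ or $\zeta_t$. As $H^2$ is an algebra, $\|\mathcal N(t)\|_{L^1\cap H^2}\lesssim\Upsilon^2(1+t)^{-3/2}$ for $\Upsilon\leq1$, with the corresponding Lipschitz bound. Moreover,
\begin{align*}
\int_0^t(1+t-t')^{-r}(1+t')^{-3/2}\dd t'\lesssim(1+t)^{-r},\qquad r\in\{\tfrac12,1\}.
\end{align*}
By~\eqref{eq:linear}, the contraction principle solves~\eqref{eq:duhamel} for small $y_0$, with $\Upsilon\lesssim\|y_0\|_{L^1\cap H^2}$. By uniqueness for the semilinear Cauchy problem in $W+H^2$, the solution is $W^\zeta+y$, and~\eqref{eq:decay} follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dryland}, \ref{thm:spectrum} and~\ref{thm:selection}}
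\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
We begin with (i). Since $\Gamma\in\mathcal K$, Lemma~\ref{lem:finite} applies with $\ell_0=1$ on a fixed disc $|\sigma|\leq c$. There, $\Gamma\cM(k,\sigma)-\sigma\,\mathrm{Id}$ is analytic in $\sigma$ and $\Oh(\eps^{1/3})$. The Schwarz lemma and Proposition~\ref{prop:key} give
\begin{align*}
\Gamma\cM(k,\sigma)=\sigma\,\mathrm{Id}+\pi\Gamma\eps^2\widehat\cD(k)+\Oh\big(\eps^{1/3}(|\sigma|+\eps^2|k|^2)\big).
\end{align*}
For $k=0$, the determinant is $\sigma^2(1+\Oh(\eps^{1/3}))$. For $k\neq0$, let $r(\sigma)$ be the distance from $\sigma$ to the spectrum of the Hermitian matrix $-\pi\Gamma\eps^2\widehat\cD(k)$. The inverse of the main term has norm $1/r$, while the remainder is $\Oh(\eps^{1/3}(r+\eps^2\tau|k|^2))$. This is less than $r$ whenever $r\geq\eps^{9/4}|k|^2$. By Rouch\'e's theorem for matrix functions, $\det\cM$ has exactly two zeros in the disc, and they are within $\Oh(\eps^{9/4}|k|^2)$ of the two eigenvalues of $-\pi\Gamma\eps^2\widehat\cD(k)$. Since $\lambda=\eta^2\sigma$ and $\eta\eps=\delta/L$, Lemma~\ref{lem:model} gives~\eqref{eq:dispersion}.

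For (ii), choose $\ell_0$ such that $\sigma_\ell\leq-3$ for $\ell>\ell_0$. By Lemmas~\ref{lem:large} and~\ref{lem:finite}, every eigenvalue with $\Re\sigma\geq-1$ is within $\Oh(\eps^{1/3})$ of some $\sigma_\ell$. By Rouch\'e's theorem, each positive $\sigma_\ell$ is that close to an eigenvalue. By~\eqref{eq:sigma}, all $\sigma_\ell$ with $\ell\geq2$ are uniformly negative for $\Gamma\in\mathcal K\cap(0,12)$, whereas $\sigma_2=\Gamma/4-3$ is uniformly positive for $\Gamma\in\mathcal K\cap(12,\infty)$. This proves (ii), after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
If $\Lambda$ is hexagonal, Proposition~\ref{prop:phonon}(i) gives $d_\pm(k)\geq c|k|^2$, uniformly in $\hat\nu$. For small $\eps_0$, formula~\eqref{eq:dispersion} then yields $\Re\lambda_\pm(k)\leq-c\delta^2|k|^2/L^2$. Together with Theorem~\ref{thm:spectrum}(ii), this proves diffusive stability for $\Gamma<12$, and Proposition~\ref{prop:nonlinear} applies to~\eqref{eq:scaled}. If $\Lambda$ is rectangular, Proposition~\ref{prop:phonon}(ii) and~\eqref{eq:dispersion} give $\Re\lambda_-(k)>0$ for some $k$. The case $\Gamma>12$ is part of Theorem~\ref{thm:spectrum}(ii).
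\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dryland}]
Here $f=-u-uv^2$ and $g=-mv+uv^2(1-bv)$. As in~\cite{BCDL}, the stationary fronts occur at $u_*=9bm/2$ and are given by
\begin{align*}
\cV_*(s)=\frac1{3b}\Big(1\mp\tanh\frac{\sqrt m\,s}2\Big).
\end{align*}
Upper signs refer to spots and lower signs to gaps. At both end states, $g_v=-m$, $f_u<0$, $f_v\leq0$ and $g_u\geq0$. Thus (H1) and (H3) hold. Direct integration gives
\begin{align*}
I=\pm\frac4{81b^3},\qquad J=\pm\frac{2m}b,\qquad N=\frac{2\sqrt m}{27b^2},\qquad\kappa=\frac{4\sqrt m}{3b^2},
\end{align*}
so (H2) holds as well. We have $a_*=9bm/2$ for spots and $a_*=9bm/2+2m/b$ for gaps. For $R=r\delta^{1/3}$, the number $\Gamma=\kappa r^3$ lies in $\mathcal K:=[\kappa r_1^3,\kappa r_2^3]\subset(0,12)$. Existence and stability now follow from the second part of Theorem~\ref{thm:existence} and from Theorem~\ref{thm:selection}.

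Finally, $U$ is close to $u_*>0$. Since $g(U,V)>0$ wherever $V<0$, the function $V$ has no negative minimum, and the strong maximum principle gives $V>0$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:dryland} places stable hexagonal spot patterns at the dry end of the rainfall interval $(9bm/2,\,9bm/2+2m/b)$, and stable hexagonal gap patterns at its wet end, in agreement with the two ends of the usual sequence of vegetation states. By~\eqref{eq:a}, the area fraction covered by spots or gaps is approximately $b|a-a_*|/(2m)$. The rainfall does not determine the wavelength: for one value of $a$, stable patterns exist for every radius $r\in[r_1,r_2]$, with spacing of order $r\delta^{1/3}|a-a_*|^{-1/2}$. This is a two-dimensional instance of the multistability invoked in~\cite{Riet}.

The screening parameter $\hat\nu^2$ in~\eqref{eq:dispersion} has two parts. The term $\mu^2L^2$ comes from the kinetics of the background state. The term $2\pi/|\log\eps|$ arises in~\eqref{eq:sk} because each spot adjusts its size to the water available, and it is the dominant one when the rainfall is fixed and $\delta\to0$.

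Our results require a small area fraction, although this fraction need not tend to zero with $\delta$. We have not estimated $\eps_0$, so the particular parameter values simulated in~\cite{BCDL} are not covered. The size of the perturbations allowed in~\eqref{eq:decay} depends on $\delta$, and we make no claim of uniqueness. The onset of competition between spots as $\Gamma\to0$, the bifurcation at $\Gamma=12$, and the transition to labyrinths at intermediate rainfall are not addressed here.

\end{document}
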